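\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}

\def\a{\alpha}
\def\b{\beta}
\def\Ham{\mathcal{H}}
\def\Proof{{\sl Proof.}\ }

\title{Hamiltonian derivations and automorphisms of free Poisson fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $0$. We give a short and self-contained proof of the theorem of Makar-Limanov and Umirbaev that the automorphism group of the free Poisson field $P(x,y)$ over $k$ is the Cremona group $\mathrm{Cr}_2(k)$. The proof compares degrees of commutators of derivations of $P(x,y)$ and does not use the universal enveloping algebra of this field.
\end{abstract}

\maketitle

\section{Introduction}

In two variables, polynomial algebras \cite{Jung,Kulk} and free associative algebras \cite{Czer,Makar} have only tame automorphisms, and free Lie algebras have only linear ones \cite{Cohn}. Over a field of characteristic zero the automorphisms of the free Poisson algebra $P\langle x,y\rangle$ are tame as well \cite{MLTU}; other proofs of this fact can be found in \cite{MLSh,Um12}.

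The field of fractions $Q=P(x,y)$ of $P\langle x,y\rangle$ is called the free Poisson field \cite{MLSh}. It has infinite transcendence degree over the ground field $k$ and contains the field $k(x,y)$, whose automorphisms form the Cremona group $\mathrm{Cr}_2(k)$. L.\,Makar-Limanov and U.\,Umirbaev \cite[Theorem 3]{MLU} proved that in characteristic zero restriction to $k(x,y)$ gives an isomorphism $\mathrm{Aut}\,Q\cong\mathrm{Cr}_2(k)$.

The purpose of this paper is to prove their theorem in a simpler way. The only earlier proof known to us is the original one, which develops a method of \cite{Um12}. It defines the universal enveloping algebra $Q^e$ by generators and relations, finds its basis and its associated graded algebra, and studies the left ideal generated by the universal derivatives $h_f,h_g$ of two elements. A quoted theorem converts left dependence into Lie dependence, and then the Shirshov--Witt theorem \cite{Shir,Witt} is applied.

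We work instead with the derivations $\{a,\cdot\}$ of $Q$ and take only their commutators. Let $\Ham$ be the $Q$-linear span of these derivations. We show that only one two-dimensional subspace generates $\Ham$, namely the span of $\{x,\cdot\}$ and $\{y,\cdot\}$. This describes $k(x,y)$ without reference to the generators, so every automorphism preserves it. Neither $Q^e$ nor the two theorems just mentioned are needed. Besides the construction of free Poisson algebras, we quote only the Poincar\'e--Birkhoff--Witt theorem. We also prove, by localization, that every Cremona transformation extends to $Q$; in \cite{MLU} this is stated without a separate argument.

Several ingredients are borrowed. The derivation $\{a,\cdot\}$ is the operator by which $h_a$ acts on $Q$. The passage to leading parts in a free Lie algebra over $Q$, and the reduction of one leading part by another, come from \cite{MLU,Um12}. Proposition \ref{p1} adapts the classical leading part argument for automorphisms of free Lie algebras \cite{Cohn}. Lemma \ref{l1} is a special case of the Shirshov--Witt theorem, for which we include a direct proof; a close relative of its first step appears in \cite[Section 5]{Um12}. Lemma \ref{l3} is a concrete form of M.\,Kapranov's observation \cite{Kap} that the graded algebra associated with a free Lie algebroid is a free Lie algebra.

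The paper has three further sections. Section 2 fixes the notation. In Section 3 we introduce the space $\Ham$ and find its generating subspaces of dimension two. The theorem on automorphisms is deduced in Section 4.

\section{Definitions and notations}

Throughout, $k$ is a field of characteristic $0$. A {\em Poisson algebra} is a commutative associative $k$-algebra with identity, equipped with a Lie bracket $\{\cdot,\cdot\}$ which is a derivation in each argument. Homomorphisms of Poisson algebras are $k$-linear and preserve the identity and both operations.

Let $L$ be the free Lie algebra over $k$ on $x,y$, graded by $\deg x=\deg y=1$. Fix a basis of $L$ consisting of Lie monomials,
$$
e_1=x,\quad e_2=y,\quad e_3=[x,y],\quad e_4,\quad \ldots,
$$
so that $\deg e_i\geq 2$ for $i\geq 3$. If $u,v$ lie in a Lie algebra, then $e_i(u,v)$ denotes the value of $e_i$ at $x=u$, $y=v$.

The polynomial algebra $P=k[e_1,e_2,\ldots]$ with the bracket determined by $\{e_i,e_j\}=[e_i,e_j]$ is the free Poisson algebra on $x,y$ (see, for example, \cite{Shest}). The {\em free Poisson field} $Q=P(x,y)$ is the field $k(e_1,e_2,\ldots)$ with the bracket
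\begin{equation}\label{f1}
\Bigl\{\frac{a}{s},\frac{b}{t}\Bigr\}=
\frac{st\{a,b\}-sb\{a,t\}-at\{s,b\}+ab\{s,t\}}{s^2t^2}.
\end{equation}
We say that $f,g$ {\em generate} $Q$ if no proper subfield containing $k,f,g$ is closed under the bracket. The elements $x,y$ generate $Q$, and so do their images under any automorphism.

For a field $F\supseteq k$ put $L_F=F\otimes_k L$. This is the free Lie algebra over $F$, and its universal enveloping algebra is the free associative algebra $F\langle x,y\rangle$. By the Poincar\'e--Birkhoff--Witt theorem \cite[Chapter V]{Jac}, for any totally ordered basis of $L_F$ the products $b_1b_2\cdots b_m$ of its elements with $b_1\leq b_2\leq\ldots\leq b_m$, $m\geq 0$, form a basis of $F\langle x,y\rangle$. We call them {\em ordered products}.

\section{Hamiltonian derivations of free Poisson fields}

We need one fact about free Lie algebras.

\begin{lm}\label{l1}
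If $u,v\in L_F$ are homogeneous and linearly independent over $F$, then the elements $e_i(u,v)$, $i\geq 1$, are linearly independent over $F$. In particular, $[u,v]\neq 0$.
\end{lm}
\Proof Put $A=F\langle x,y\rangle$. We first show that $pu+qv=0$ with $p,q\in A$ implies $p=q=0$. Otherwise we may assume that $p,q$ are homogeneous and nonzero and, by symmetry, that $\deg p\leq\deg q$. Fix a word $w$ occurring in $p$. Keeping in $pu+qv=0$ only the words that begin with $w$, and cancelling $w$, we obtain $u\in Av$. Now order a basis of $L_F$ containing $u$ and $v$ so that $v$ is its greatest element. Then $Av$ is spanned by the ordered products ending in $v$. Since $u$ is another ordered product, $u\notin Av$, a contradiction.

Suppose that $R\in A$ is a nonzero element of least degree with $R(u,v)=0$. It has no constant term, so $R=R_1x+R_2y$. By the first paragraph $R_1(u,v)=R_2(u,v)=0$, and then $R_1=R_2=0$ by minimality. This is impossible. Hence the substitution $x\mapsto u$, $y\mapsto v$ is injective on $A$, and so on $L_F$. $\Box$

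\medskip

The $k$-derivations of the field $Q$ form a vector space over $Q$ and a Lie algebra over $k$. For any derivations $\xi,\eta$ and any $a,b\in Q$ we have
\begin{equation}\label{f2}
[a\xi,b\eta]=ab[\xi,\eta]+a\xi(b)\eta-b\eta(a)\xi.
\end{equation}
The {\em Hamiltonian derivation} of $a\in Q$ is $H_a=\{a,\cdot\}$. The Leibniz and Jacobi identities give
\begin{equation}\label{f3}
H_a=\sum_i\frac{\partial a}{\partial e_i}H_{e_i},\qquad [H_a,H_b]=H_{\{a,b\}}.
\end{equation}
Denote by $\Ham$ the $Q$-linear span of all $H_a$. It is closed under commutators by (\ref{f2}) and (\ref{f3}).

\begin{lm}\label{l2}
The derivations $H_{e_1},H_{e_2},\ldots$ form a basis of $\Ham$ over $Q$.
\end{lm}
\Proof They span $\Ham$ by (\ref{f3}). Let $\xi=\sum_{i=1}^m c_iH_{e_i}$, where not all $c_i$ are zero. Choose a variable $z=e_r$ of so large a degree that $e_1,\ldots,e_m,c_1,\ldots,c_m$ belong to the field $E$ generated over $k$ by the variables of degree less than $\deg z$. By Lemma \ref{l1}, the map $u\mapsto[u,z]$ is injective on each homogeneous component of $L$ of degree less than $\deg z$. Hence $[e_1,z],\ldots,[e_m,z]$ are linearly independent over $k$. They are linear forms in variables which are algebraically independent over $E$, so they remain linearly independent over $E$. Therefore $\xi(z)=\sum c_i[e_i,z]\neq 0$. $\Box$

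\medskip

By Lemma \ref{l2}, we can define the {\em degree} and the {\em leading part} of a nonzero $\xi=\sum c_iH_{e_i}\in\Ham$ by
$$
\deg\xi=\max_{c_i\neq 0}\deg e_i,\qquad
\overline{\xi}=\sum_{\deg e_i=\deg\xi}c_i\otimes e_i\in L_Q.
$$
Here $Q$ is merely the field of scalars of $L_Q$, so the bracket of $L_Q$ is $Q$-bilinear.

\begin{lm}\label{l3}
If $\xi,\eta\in\Ham$ are nonzero and $[\overline{\xi},\overline{\eta}]\neq 0$, then $[\overline{\xi},\overline{\eta}]$ is the leading part of $[\xi,\eta]$.
\end{lm}
\Proof Let $\xi=\sum a_iH_{e_i}$ and $\eta=\sum b_jH_{e_j}$. By (\ref{f2}) and (\ref{f3}),
$$
[\xi,\eta]=\sum_{i,j}a_ib_jH_{[e_i,e_j]}+\sum_j\xi(b_j)H_{e_j}-\sum_i\eta(a_i)H_{e_i}.
$$
The first sum has leading part $[\overline{\xi},\overline{\eta}]$, of degree $\deg\xi+\deg\eta$. All terms of the other two sums have smaller degree. $\Box$

\medskip

We say that a $Q$-subspace $V$ {\em generates} $\Ham$ if no proper $Q$-subspace of $\Ham$ containing $V$ is closed under commutators.

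\begin{pr}\label{p1}
If a two-dimensional $Q$-subspace $V$ generates $\Ham$, then $V=QH_x+QH_y$.
\end{pr}
\Proof Choose a basis $\a,\b$ of $V$ with linearly independent leading parts. This is possible: if $\overline{\b}=\lambda\overline{\a}$ with $\lambda\in Q$, we replace $\b$ by $\b-\lambda\a$, whose degree is less than $\deg\a$.

The $k$-span of the derivations $e_i(\a,\b)$ is a homomorphic image of $L$, so it is closed under commutators. By (\ref{f2}), the same holds for their $Q$-span. The latter contains $V$ and therefore equals $\Ham$.

By Lemma \ref{l1} with $F=Q$, the elements $e_i(\overline{\a},\overline{\b})$ are linearly independent, and in particular nonzero. Lemma \ref{l3} and induction on length show that a nonzero Lie monomial in $\overline{\a},\overline{\b}$ is the leading part of the same monomial in $\a,\b$. Thus the derivations $e_i(\a,\b)$ have linearly independent leading parts, which cannot cancel in a nontrivial linear combination over $Q$:
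$$
\deg\sum_i c_ie_i(\a,\b)=\max_{c_i\neq 0}\deg e_i(\overline{\a},\overline{\b})\geq\max_{c_i\neq 0}\deg e_i.
$$
So a combination of degree $1$ involves only $e_1(\a,\b)=\a$ and $e_2(\a,\b)=\b$. Hence $H_x,H_y\in V$, and they span $V$ by Lemma \ref{l2}. $\Box$

\section{Automorphisms of free Poisson fields}

\begin{co}\label{c1}
If $f,g$ generate $Q$, then $f,g\in k(x,y)$.
\end{co}
\Proof Take a two-dimensional $Q$-subspace $V\subset\Ham$ containing $H_f$ and $H_g$. Let $M$ be a $Q$-subspace of $\Ham$ which contains $V$ and is closed under commutators. The set $\{a\in Q\mid H_a\in M\}$ contains $k,f,g$. It is a subfield closed under the bracket, because
$$
H_{a-b}=H_a-H_b,\quad H_{ab}=aH_b+bH_a,\quad H_{1/a}=-a^{-2}H_a,
$$
and $H_{\{a,b\}}=[H_a,H_b]$. So this set is $Q$, and $M=\Ham$.

Thus $V$ generates $\Ham$, and $H_f,H_g\in QH_x+QH_y$ by Proposition \ref{p1}. By (\ref{f3}) and Lemma \ref{l2}, $\partial f/\partial e_i=\partial g/\partial e_i=0$ for all $i\geq 3$. In characteristic $0$ this means that $f,g\in k(x,y)$. $\Box$

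\begin{lm}\label{l4}
Every $k$-automorphism $\sigma$ of the field $k(x,y)$ extends to an automorphism of the Poisson field $Q$.
\end{lm}
\Proof Let $B=k(x,y)[e_3,e_4,\ldots]$ be the localization of $P$ at the nonzero elements of $k[x,y]$. It is a Poisson subalgebra of $Q$ by (\ref{f1}). Since $P$ is free, there is a Poisson homomorphism $P\rightarrow B$ with $x\mapsto\sigma(x)$, $y\mapsto\sigma(y)$. It agrees with $\sigma$ on $k[x,y]$, so it sends the nonzero elements of $k[x,y]$ to units. Hence it extends to an endomorphism of $B$, which agrees with $\sigma$ on $k(x,y)$ and preserves the bracket by (\ref{f1}).

Extend $\sigma^{-1}$ in the same way. Both compositions of the two extensions fix $x$ and $y$, so they are the identity on $P$ and therefore on $B$. Thus $\sigma$ extends to a Poisson automorphism of $B$ and, by (\ref{f1}), of its field of fractions $Q$. $\Box$

\begin{theor}[Makar-Limanov and Umirbaev]\label{t1}
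Let $k$ be any field of characteristic $0$. Every automorphism of the free Poisson field $P(x,y)$ over $k$ maps $k(x,y)$ onto itself, and restriction is an isomorphism
$$
\mathrm{Aut}\,P(x,y)\cong\mathrm{Aut}\,k(x,y)=\mathrm{Cr}_2(k).
$$
\end{theor}
\Proof If $\psi\in\mathrm{Aut}\,Q$, then $\psi(x),\psi(y)$ generate $Q$, so $\psi(k(x,y))\subseteq k(x,y)$ by Corollary \ref{c1}. The same is true of $\psi^{-1}$. Hence restriction is a homomorphism $\mathrm{Aut}\,Q\rightarrow\mathrm{Aut}\,k(x,y)$. It is injective because $x,y$ generate $Q$, and surjective by Lemma \ref{l4}. $\Box$

\medskip

The characteristic was used only in the last sentence of the proof of Corollary \ref{c1}, and it is needed there. In characteristic $p>0$ the element $c=\{x,y\}^p$ has zero bracket with every element. The substitutions $x\mapsto x\pm c$, $y\mapsto y$ therefore fix $c$ and define mutually inverse automorphisms of $P(x,y)$ which do not preserve $k(x,y)$.

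\end{document}
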